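# A short counting proof of the universal search-and-stop theorem

Claude

*Autonomous unpublished manuscript*

## Abstract

Nitinawarat and Veeravalli constructed a sequential test that searches $M$ locations for a possibly absent target, knowing only the distribution $\pi$ of the observations at an empty location. They proved that, when the target is present, it attains the optimal exponent $D(\mu\|\pi)$ for every target distribution $\mu\neq\pi$. We give a short proof of this theorem for the same test. The main step is deterministic: the number of visits to empty locations is bounded linearly by the number of visits that were forced or returned a wrong verdict. The proof also removes the requirement that the exploration parameter be small.

## 1. Previous work and what is new

The theorem in question is Theorem 4.1 of Nitinawarat and Veeravalli [1]. To my knowledge, theirs is the only previous proof. It adapts Chernoff's method for the sequential design of experiments [2], as developed in [3, 4]. It uses five lemmas (2.1 and A.1–A.4) and has the following steps.

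1. The inner binary test is analysed using a variational formula for the Bhattacharyya distance, almost sure convergence and uniform integrability.
2. The time after which the estimated location stays correct is shown to have polynomial tails. This step needs the exploration parameter $b$ to be small.
3. A martingale large-deviation bound compares log-likelihood ratios with accumulated cost.
4. The tails of the costs accumulated up to certain last-exit times are integrated.
5. The error probability is bounded by constructing auxiliary measures in three cases.

As [1] points out, a main obstacle is that the binary model and its costs change with the threshold.

Related optimality theorems concern other tests under other assumptions. Cohen and Zhao [5] assume that both distributions are known. Hemo, Gafni, Cohen and Zhao [6] treat parametric families with an indifference region and assume that the target is present. Tsopelakos, Fellouris and Milenkovic [7] treat nonparametric classes that are separated in relative entropy. That assumption fails here, since $\inf_{\mu\ne\pi}D(\pi\|\mu)=0$.

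**What is new.** The contribution of this paper is the proof.

- Steps 2–4 are replaced by a counting lemma (Lemma 2) and one linear inequality for the expected number of rounds. The lemma holds for every sequence of verdicts, and its constants depend only on $M$. The changing model therefore causes no difficulty, and no tail estimate for the search is needed.
- Step 1 becomes a union bound and one use of Hoeffding's inequality. Step 5 becomes a one-line supermartingale check.
- The statement becomes slightly stronger. It holds for all $b>0$ and $\rho_1>0$, where [1] requires $b$ sufficiently small and $\rho_1>1$.

**Credit for ideas.** The test, the error bound in (3) below, and the union bound in Lemma 1 are from [1]. Charging wasted steps to wrong answers is familiar from searching with errors [8, 9]. Bounding a generalized likelihood ratio below by the likelihood ratio of the true alternative is standard in sequential analysis. The supermartingale is the classical one from the gambler's ruin problem.

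No result of [1] is assumed. We use only the following textbook facts.

- **Method of types** [10, Theorem 11.2.1]. If $\gamma_n$ is the empirical distribution of $n$ independent samples from $\pi$ on a finite set $\mathcal Y$, then $\mathbb P(D(\gamma_n\|\pi)>x)\le (n+1)^{|\mathcal Y|}e^{-nx}$.
- **Hoeffding's inequality** [11]. If $\Lambda_n$ is a sum of $n$ i.i.d. variables with mean $I$ and values in an interval of length $r$, then $\mathbb P(\Lambda_n\le n(I-\eta))\le e^{-2n\eta^2/r^2}$ for $\eta>0$.
- **Nonnegative supermartingales** [12]. A nonnegative supermartingale with $R_0=1$ converges almost surely to a finite limit. It also satisfies Ville's inequality $\mathbb P(\sup_t R_t\ge x)\le 1/x$ for $x>0$.

## 2. The test and the theorem

Let $\mu\ne\pi$ be distributions with full support on a finite set $\mathcal Y$, and write
$$I=D(\mu\|\pi)=\sum_y\mu(y)\log\frac{\mu(y)}{\pi(y)}>0 .$$
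Under hypothesis $i\in\{1,\dots,M\}$, observations at location $i$ have law $\mu$, and observations elsewhere have law $\pi$. Under hypothesis $0$, all observations have law $\pi$. Given its location, each observation is independent of the past.

Fix $b>0$, $\rho_1>0$ and $\rho_2>1$. For a large parameter $a$, put
$$K=\lfloor a(\log a)^{\rho_1}\rfloor,\qquad L=a^{\rho_2}(\log a)^{\rho_1},\qquad h=\frac{L}{\log(a-1)} .$$
All asymptotics are as $a\to\infty$, with $\mu,\pi,M,b,\rho_1,\rho_2$ fixed. Note that
$$K/a\to\infty,\qquad \log K=o(h),\qquad K\log K=o(L),\qquad h\log a\sim L. \tag{1}$$

We now describe the test of [1]. It proceeds in rounds and does not use $\mu$.

**One round.** Take fresh observations $Y_1,Y_2,\dots$ at one location. Let $\gamma_n$ be the empirical distribution of the first $n$, and let
$$T=\inf\{n\ge1:\ nD(\gamma_n\|\pi)>\log a+n^{2/3}+|\mathcal Y|\log(n+1)\}. \tag{2}$$
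The round ends after $\min(T,K)$ observations. Its *verdict* is "present" if $T\le K$ and "absent" otherwise.

**Scores.** The score $S_j(t)$ of location $j$ is its number of "present" verdicts minus its number of "absent" verdicts in the first $t$ rounds. Set $S_0(t)=0$.

**Choice of location.** The location $U_t$ of round $t$ is given by the first applicable rule.

- *Forced round.* If $t=\lfloor e^{bk}\rfloor$ for an integer $k\ge0$, visit $(k\bmod M)+1$. If several $k$ qualify, use any fixed one of them.
- *Greedy round.* If some score is positive, visit a location with the largest score, breaking ties arbitrarily.
- *Sweep round.* Otherwise, visit $(u\bmod M)+1$, where $u$ is the location of the last earlier round that began with no positive score.

Of the last rule we use only the following consequence: two successive sweep rounds with no forced round between them visit cyclically consecutive locations.

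**Stopping.** Stop after the first round $\tau$ at which one of $S_0,\dots,S_M$ exceeds all the others by more than $h$, and output its index $\delta$. This is the stopping rule of [1], where $(a-1)^{S_j-S_k}$ is written as a likelihood ratio and compared with $e^L=(a-1)^h$.

Let $N$ be the total number of observations, and let $P_{\max}=\max_{0\le i\le M}\mathbb P_i(\delta\ne i)$. Let $c(i,u)$ be the mean length of a round at location $u$ under hypothesis $i$.

**Theorem.** *For every $\mu\neq\pi$ as above and all sufficiently large $a$, the test stops almost surely under every hypothesis, and*
$$P_{\max}\le Me^{-L}. \tag{3}$$
*In particular, $P_{\max}\to0$. Moreover, for $i=1,\dots,M$,*
$$\mathbb E_i N=\mathbb E_i\sum_{t=1}^{\tau}c(i,U_t)\le(1+o(1))\,\frac{-\log P_{\max}}{D(\mu\|\pi)} . \tag{4}$$

Theorem 4.1 of [1] asserts that $P_{\max}\to0$ and that (4) holds with denominator $\nu D(\mu\|\pi)$ for each $\nu\in(0,1)$, when $\rho_1>1$ and $b$ is small. It follows at once.

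## 3. One round

A verdict is *wrong* if it is "present" at an empty location or "absent" at the target. Let $\varepsilon$ be the larger of these two error probabilities. Let $c$ be the mean length of a round at the target.

**Lemma 1.** *We have $\varepsilon=O(1/K)$ and $c\le(1+o(1))(\log a)/I$.*

*Proof.* Consider first an empty location. Every distribution $\gamma$ satisfies $D(\gamma\|\pi)\le d:=\log(1/\min_y\pi(y))$, so (2) forces $T>(\log a)/d$. The method of types and a union bound give
$$\mathbb P(T<\infty)\le\frac1a\sum_{n>(\log a)/d}e^{-n^{2/3}}=O\!\left(\frac1{a(\log a)^{\rho_1}}\right)=O(1/K),$$
because $e^{-n^{2/3}}=O(n^{-\rho_1-1})$.

Now consider the target. The sum
$$\Lambda_n=\sum_{k=1}^n\log\frac{\mu(Y_k)}{\pi(Y_k)}=nD(\gamma_n\|\pi)-nD(\gamma_n\|\mu)\le nD(\gamma_n\|\pi)$$
has bounded i.i.d. terms with mean $I$. Fix $\eta\in(0,I/2)$ and let $n_0=\lceil(\log a)/(I-2\eta)\rceil$. For large $a$ and all $n\ge n_0$, the threshold in (2) is at most $n(I-\eta)$. By Hoeffding's inequality,
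$$\mathbb P(T>n)\le\mathbb P(\Lambda_n\le n(I-\eta))\le e^{-\theta n}\qquad(n\ge n_0),$$
where $\theta>0$ depends on neither $a$ nor $n$.

For large $a$ we have $K\ge n_0$, so the verdict is wrong with probability at most $e^{-\theta K}=O(1/K)$. Summing the same bound over $n$ gives $c\le\mathbb ET\le n_0+O(1)$. Since $\eta$ can be arbitrarily small, the lemma follows. ∎

## 4. The counting lemma

Call a round *bad* if it is forced or its verdict is wrong. The next lemma involves no probability.

**Lemma 2.** *Suppose the target is at $i\ge1$, and let $t$ be an integer with $1\le t\le\tau$. Among the first $t$ rounds, let $B$ be the number of bad rounds and $W$ the number of rounds away from $i$. Then*
$$W\le 2M(B+1)\qquad\text{and}\qquad t\le h+(2M+2)(B+1).$$

*Proof.* Write $x^+=\max(x,0)$ and consider the nonnegative integer
$$\Phi=(1-S_i)^++\sum_{j\ne i}S_j^+ .$$
It starts at $1$. A correct verdict never increases it, and a wrong verdict increases it by at most $1$. Hence at most $B+1$ of the first $t$ rounds decrease $\Phi$.

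Mark these rounds, and also mark the bad rounds. There are at most $2B+1$ marked rounds. They split the remaining rounds into at most $2B+2$ intervals.

An unmarked round is greedy or sweep, has a correct verdict, and does not decrease $\Phi$.

- If it is greedy, it is at $i$. Otherwise it would lower a positive score $S_j$ with $j\ne i$, and so decrease $\Phi$.
- If it is a sweep round, it is not at $i$. Otherwise it would raise the nonpositive score $S_i$, and so decrease $\Phi$.

Thus, within one interval, the rounds away from $i$ are exactly the sweep rounds. They visit cyclically consecutive locations and avoid $i$, so there are at most $M-1$ of them. Therefore
$$W\le(2B+1)+(M-1)(2B+2)\le2M(B+1).$$

For the second bound, consider the lead $G=S_i-\max_{j\ne i}S_j$, where $j=0$ is included in the maximum. It starts at $0$ and changes by at most $1$ per round. A correct verdict at $i$ raises it by $1$, and a correct verdict elsewhere does not lower it. So each round changes $G$ by at least
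$$\mathbf 1\{\text{the round is at }i\}-2\cdot\mathbf 1\{\text{its verdict is wrong}\}.$$
Summing gives $G(t)\ge t-W-2B$. The test had not stopped before round $t$, so $G(t)\le G(t-1)+1\le h+1$. Hence
$$t\le h+1+2B+W\le h+(2M+2)(B+1).\qquad∎$$

## 5. Proof of the theorem

By Lemma 1 and (1), we may take $a>2$ so large that $\varepsilon\le1/a$ and $K\ge3$.

### Error probability and termination

Let the rounds continue indefinitely, ignoring the stopping rule. Fix the true hypothesis $i\in\{0,\dots,M\}$ and another hypothesis $j$, and put
$$R_t=(a-1)^{S_j(t)-S_i(t)} .$$
A round at $i$ or $j$ multiplies $R_t$ by $a-1$ if its verdict is wrong, and divides it by $a-1$ otherwise. All other rounds leave it unchanged. Since $\varepsilon\le1/a$ and
$$\frac1a\,(a-1)+\Bigl(1-\frac1a\Bigr)\frac1{a-1}=1,$$
the process $R_t$ is a nonnegative supermartingale with $R_0=1$.

Consequently $R_t$ has a finite limit almost surely. The forced rounds visit every location infinitely often, so $R_t$ changes by a factor $(a-1)^{\pm1}$ infinitely often. The limit is therefore $0$. Thus $S_i-S_j\to\infty$ for every $j\ne i$, and $\tau<\infty$ almost surely.

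The decision $\delta=j$ requires $R_\tau>(a-1)^h=e^L$. By Ville's inequality, this has probability at most $e^{-L}$. Summing over the $M$ choices of $j$ proves (3).

### Expected number of rounds

Fix $i\ge1$ and a positive integer $m$. Put $\sigma=\min(\tau,m)$, and let $B$ and $W$ refer to the first $\sigma$ rounds.

Whether round $t$ is among these is determined by the earlier rounds. So the expected number of wrong verdicts is at most
$$\sum_{t\ge1}\varepsilon\,\mathbb P_i(\sigma\ge t)=\varepsilon\,\mathbb E_i\sigma .$$
Since $\sigma+1\le Ke^{\sigma/K}$, the number of forced rounds is at most
$$1+\frac{\log(\sigma+1)}b\le1+\frac{\log K+\sigma/K}b .$$
Lemma 1 now gives $\mathbb E_i[B+1]=O(\log K+\mathbb E_i\sigma/K)$, uniformly in $m$. Taking expectations in Lemma 2, we obtain a constant $C$, independent of $a$ and $m$, such that
$$\mathbb E_iW\le C\Bigl(\log K+\frac{\mathbb E_i\sigma}K\Bigr),\qquad \mathbb E_i\sigma\le h+C\Bigl(\log K+\frac{\mathbb E_i\sigma}K\Bigr). \tag{5}$$

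Take $a$ so large that $K>C$. Since $\mathbb E_i\sigma\le m$ is finite, we can solve the second inequality for it. Letting $m\to\infty$ and using (1) gives
$$\mathbb E_i\tau\le\frac{h+C\log K}{1-C/K}=(1+o(1))\,h. \tag{6}$$
Let $W_\tau$ be the number of rounds away from $i$ up to time $\tau$. By monotone convergence, the first inequality in (5) gives
$$K\,\mathbb E_iW_\tau\le CK\log K+C\,\mathbb E_i\tau. \tag{7}$$

### Expected number of observations

The event $\{\tau\ge t\}$ and the location $U_t$ are determined before round $t$. Given the past, that round has mean length $c(i,U_t)$. Summing over $t$ proves the equality in (4).

A round at $i$ has mean length $c$, and every round has length at most $K$. By (7), (6), Lemma 1 and (1),
$$\mathbb E_iN\le c\,\mathbb E_i\tau+K\,\mathbb E_iW_\tau\le(c+C)\,\mathbb E_i\tau+CK\log K\le(1+o(1))\frac LI .$$
Finally, (3) gives $-\log P_{\max}\ge L-\log M=(1-o(1))L$. This proves (4). ∎
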